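\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\cB}{\mathcal B}
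\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\title[Marginal diffusion and the Schr\"odinger system]
{Marginal Diffusion of Sinkhorn's Algorithm and Solvability of the
Schr\"odinger System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Sinkhorn's algorithm on arbitrary probability spaces when the
associated entropy minimization problem may have no solution, and prove that
the marginals always converge in total variation. They satisfy a discrete heat
equation, and their limit is the least point of a base polyhedron in the convex
order. We deduce a necessary and sufficient condition for the solvability of
the Schr\"odinger system with a nonnegative measurable kernel. For such kernels
we also show that the even and the odd iterates converge in measure, compute
the mass lost in the limit, and show that weak convergence can fail.
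\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\mu)$ and $(Y,\nu)$ be probability spaces, and let
$k:X\times Y\to[0,\infty)$ be measurable. The Schr\"odinger system asks for
measurable functions $a:X\to(0,\infty)$ and $b:Y\to(0,\infty)$ such that,
almost everywhere,
\begin{equation}\label{eq:system}
 a(x)\int_Yk(x,y)b(y)\,d\nu(y)=1,
 \qquad
 b(y)\int_Xk(x,y)a(x)\,d\mu(x)=1.
\end{equation}
Schr\"odinger raised the question of its solvability for the heat kernel
\cite{Schrodinger1931}. Existence was proved under boundedness, continuity, or
integral conditions in
\cite{Fortet1940,Beurling1960,HobbyPyke1965,Jamison1974,Leonard2019}, and under
finite entropy conditions in \cite{RuschendorfThomsen1993,BLN1994}. Ghosal,
Nutz, and Bernton treated arbitrary marginals and positive continuous
integrable kernels, on Polish spaces where measures can be differentiated
\cite{GNB2022}. These results give sufficient conditions. For matrices there is
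an exact criterion, which involves only the marginals and the zero entries
\cite{SinkhornKnopp1967,Brualdi1968,MenonSchneider1969}. To our knowledge, no
exact criterion has been available for kernels, and existence has not been
established even for all positive integrable kernels.

Sinkhorn's algorithm, also called iterative proportional fitting, solves the
two equations in \eqref{eq:system} alternately. On infinite spaces it is
usually studied as a method for minimizing relative entropy among the couplings
of $\mu$ and $\nu$, under hypotheses that make the minimum finite
\cite{Ruschendorf1995,NutzNotes,NutzWiesel2023}. The iteration remains well
defined when that problem has no solution. For matrices, the even and the odd
iterates then converge separately
\cite{CsiszarTusnady1984,GietlReffel2013,Aas2014,BaradatVentre}, and Hayashi,
Hirai, and Sakabe described the limiting marginals by means of a polymatroid
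\cite{HHS2024}. Baradat and Ventre, who were motivated by kernels with zeros
arising in cell biology, noted that parts of the finite theory extend under
entropy assumptions and left the continuous case for future work
\cite[Section~1]{BaradatVentre}.

We give the exact solvability criterion for \eqref{eq:system} and determine the
limit of the algorithm without any feasibility assumption. The approach comes
from the work of Bai and Hua on the inverse-weight Ricci flow on finite trees
\cite{BaiHua2026}. They show that the velocity of the logarithmic edge weights
solves a symmetric heat equation. Although the conductances may degenerate, the
sums of the smallest velocities are monotone, and the velocity converges to the
minimum-norm point of a submodular base polyhedron. In our setting a marginal
density plays the role of the velocity.

Let $R$ be a probability measure on $X\times Y$ whose marginals are equivalent
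to $\mu$ and $\nu$. No topology is used, and $R$ need not have a density unless
this is stated. A \emph{scaling} of $R$ is a finite measure $e^{u(x)-v(y)}R$,
where $u$ and $v$ are real measurable functions. Let $Q_0$ be any scaling with
second marginal $\nu$. Sinkhorn's algorithm is the recursion
\begin{equation}\label{eq:sinkhorn}
 P_n=\frac{Q_n}{\kappa_n(x)},
 \qquad
 Q_{n+1}=\frac{P_n}{\lambda_n(y)},
\end{equation}
where $\kappa_n\mu$ is the first marginal of $Q_n$ and $\lambda_n\nu$ is the
second marginal of $P_n$. Both densities are positive and finite almost
everywhere. Thus $Q_n$ has marginals $(\kappa_n\mu,\nu)$, and $P_n$ has
marginals $(\mu,\lambda_n\nu)$. We write $Q_n=e^{u_n-v_n}R$, with
\[
 u_{n+1}=u_n-\log\kappa_n,
 \qquad
 v_{n+1}=v_n+\log\lambda_n.
\]

\subsection*{Main results}

For $z\in L^1(\mu)$, put
\[
 \cM_nz:=\E_{P_n}\bigl[\,\E_{P_n}[z(x)\mid y]\bigm|x\bigr],
 \qquad
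 \cL_n:=I-\cM_n.
\]

\begin{proposition}\label{prop:heat}
Along the iteration \eqref{eq:sinkhorn},
\begin{equation}\label{eq:heat}
 \kappa_{n+1}-\kappa_n=-\cL_n\kappa_n.
\end{equation}
The operator $\cL_n$ is self-adjoint and nonnegative on $L^2(\mu)$, and it
annihilates constants. For every $t>0$, the sequence
$\int(t-\kappa_n)_+\,d\mu$ is nonincreasing.
\end{proposition}

This elementary identity underlies the known monotonicity of the marginal
entropies; see \cite[Section~6]{NutzNotes}. The operators $\cL_n$ need not have
a spectral gap. The marginals converge all the same.

\begin{theorem}\label{thm:limit}
There are functions $c:X\to(0,\infty)$ and $\tilde c:Y\to(0,\infty)$ such that
\[
 \kappa_n\longrightarrow c\quad\text{in }L^1(\mu),
 \qquad
 \lambda_n\longrightarrow1/\tilde c\quad\text{in }L^1(\nu).
\]
Moreover, $u_n/n\to-\log c$ and $v_n/n\to-\log\tilde c$ in measure.
\end{theorem}

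All sets below are measurable and are taken modulo null sets. For
$A\subseteq X$, let $N(A)\subseteq Y$ be the set where the $\nu$-density of
$R(A\times\cdot\,)$ is positive. Define $\beta(A):=\nu(N(A))$ and
\[
 \cB(\beta):=\left\{z\in L^1(\mu):z\ge0,\
 \int_Az\,d\mu\le\beta(A)\text{ for all }A,\ \int_Xz\,d\mu=1\right\}.
\]

\begin{theorem}\label{thm:base}
The function $\beta$ is submodular. The limit $c$ is the only element of
$\cB(\beta)$ such that
\begin{equation}\label{eq:convexorder}
 \int F(c)\,d\mu\le\int F(z)\,d\mu
\end{equation}
for all $z\in\cB(\beta)$ and all continuous convex $F:[0,\infty)\to\R$. For
every $t>0$, the set $\{c\le t\}$ is the largest minimizer of
$\beta(A)-t\mu(A)$, and
\[
 \int_{\{c\le t\}}c\,d\mu=\beta(\{c\le t\}),
 \qquad
 \{\tilde c\le t\}=N(\{c\le t\}).
\]
In particular,
\begin{equation}\label{eq:error}
 \lim_{n\to\infty}\norm{\kappa_n-1}_{L^1(\mu)}
 =2\max_{A\subseteq X}\bigl(\mu(A)-\beta(A)\bigr).
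\end{equation}
\end{theorem}

Hence $c$ and $\tilde c$ are determined by $\mu$, $\nu$, and the null sets of
$R$. If $\cB(\beta)$ meets $L^2(\mu)$, then $c$ is its minimum-norm point. On
finite sets this point is Fujishige's lexicographically optimal base
\cite{Fujishige1980}, and the limiting $L^1$ error was studied in
\cite{Pukelsheim2014}.

Theorems~\ref{thm:limit} and~\ref{thm:base} supply approximate solutions of
\eqref{eq:system}. A compactness argument for their quantiles then yields the
following criterion.

\begin{theorem}\label{thm:system}
Let $k:X\times Y\to[0,\infty)$ be measurable. The system \eqref{eq:system} has
a solution if and only if the following two conditions hold.
\begin{enumerate}[(i)]
\item There are measurable functions $a_0,b_0$ with values in $(0,\infty)$ such
that $a_0(x)k(x,y)b_0(y)$ is $\mu\otimes\nu$-integrable.
\item If $k=0$ almost everywhere on $A\times B$, then $\mu(A)+\nu(B)\le1$, and
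in the case of equality $k=0$ almost everywhere on $A^c\times B^c$.
\end{enumerate}
The function $a(x)k(x,y)b(y)$ is then the same for all solutions.
\end{theorem}

Condition (i) holds if $k$ is integrable, or merely if
$\int k(x,y)\,d\nu(y)<\infty$ for almost every $x$. Condition (ii) is the matrix
criterion, unchanged. Thus, for given marginals, the solvability of the system
for an integrable kernel depends only on its zero set.

We finally describe the limit of the iterates themselves. Put $\mu^*:=c\mu$,
and call $A\subseteq X$ \emph{tight} if $\mu^*(A)=\beta(A)$. Fix a maximal chain
$\cC$ of tight sets. If $A^-\subsetneq A^+$ are consecutive members of $\cC$,
we call
\[
 (A^+\setminus A^-)\times\bigl(N(A^+)\setminus N(A^-)\bigr)
\]
a \emph{block}. The blocks $X_i\times Y_i$ have disjoint sides and satisfy
$\mu^*(X_i)=\nu(Y_i)>0$, so there are at most countably many. They are the
analogue of the Dulmage--Mendelsohn decomposition \cite{DM1958}. On an infinite
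space there may be no blocks at all. We write $\norm{\cdot}$ for the total
variation norm, so that a probability measure has norm one.

\begin{theorem}\label{thm:iterates}
Suppose that $R\ll\mu\otimes\nu$. There is a function $f$, independent of
$Q_0$, such that
\[
 \frac{dQ_n}{dR}\longrightarrow f,
 \qquad
 \frac{dP_n}{dR}\longrightarrow\frac fc
 \qquad\text{in $R$-measure}.
\]
The measure $Q_\infty:=fR$ is carried by the blocks. On $X_i\times Y_i$ it is
the unique scaling of $R|_{X_i\times Y_i}$ with marginals $\mu^*|_{X_i}$ and
$\nu|_{Y_i}$. Moreover,
\begin{equation}\label{eq:loss}
 \lim_{n\to\infty}\norm{Q_n-Q_\infty}=1-\sum_i\nu(Y_i).
\end{equation}
The sequence $(Q_n)$ converges in total variation if and only if some coupling
of $\mu^*$ and $\nu$ is absolutely continuous with respect to $R$. In that case
$(P_n)$ converges in total variation as well.
\end{theorem}

\begin{corollary}\label{cor:positive}
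Let $k$ be integrable and positive almost everywhere. Then \eqref{eq:system}
has a solution, which is unique up to $(a,b)\mapsto(sa,b/s)$ with $s>0$. If $R$
is proportional to $k\,\mu\otimes\nu$, then $P_n$ and $Q_n$ converge to
$akb\,\mu\otimes\nu$ in total variation.
\end{corollary}

The corollary covers the case in which every coupling has infinite relative
entropy. Example~\ref{ex:oscillation} gives a continuous kernel on a compact
space for which $(Q_n)$ has no weak limit. The finite-dimensional convergence
theorem therefore extends to convergence in measure, but not to weak
convergence. Example~\ref{ex:singular} shows that Theorem~\ref{thm:system} does
not extend to reference measures without a density.

In Section~\ref{sec:levels} we construct $c$ and $\tilde c$ from $\beta$.
Section~\ref{sec:diffusion} derives the heat equation and proves
Theorems~\ref{thm:limit} and~\ref{thm:base}. Section~\ref{sec:couplings} treats
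the limiting couplings, the Schr\"odinger system, and the examples.

\section{Neighborhoods and level sets}\label{sec:levels}

By the definition of $N$,
\begin{equation}\label{eq:N}
 R(A\times B)=0\quad\Longleftrightarrow\quad\nu(B\cap N(A))=0.
\end{equation}
Hence $N$ depends only on the null sets of $R$ and commutes with countable
unions. Since the marginals of $R$ are equivalent to $\mu$ and $\nu$, we have
$N(X)=Y$, and $\beta(A)>0$ whenever $\mu(A)>0$. The construction below adapts
the parametric minimization of \cite{Fujishige1980} to measure spaces.

\begin{lemma}\label{lem:minimizers}
The function $\beta$ is submodular. If $\alpha\ll\mu$ is a finite measure, then
$\beta-\alpha$ attains its minimum. Countable unions and intersections of
minimizers are minimizers, and there is a largest minimizer.
\end{lemma}

\begin{proof}
Submodularity follows from $N(A\cup A')=N(A)\cup N(A')$ and
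$N(A\cap A')\subseteq N(A)\cap N(A')$. Put
$D:=\beta-\alpha-\inf(\beta-\alpha)$. This function is nonnegative and
submodular. It is continuous along increasing sequences of sets and lower
semicontinuous along decreasing ones. Therefore
\[
 D\Bigl(\bigcup_jA_j\Bigr)\le\sum_jD(A_j),
 \qquad
 D\Bigl(\bigcap_jA_j\Bigr)\le\sum_jD(A_j).
\]
If $D(A_j)\le2^{-j}$, then $D(\bigcup_{j>m}A_j)\le2^{-m}$, and the intersection
of these decreasing unions is a minimizer. The two inequalities also give the
closure properties. The largest minimizer is the union of a sequence of
minimizers whose $\mu$-measures approach the supremum.
\end{proof}

For $t\ge0$, let $\Psi(t)$ be the minimum of $\beta-t\mu$, and let $A_t$ be the
largest minimizer. Until Theorem~\ref{thm:limit} is proved, $c$ and $\tilde c$
denote the functions in the next proposition.

\begin{proposition}\label{prop:levels}
There are measurable functions $c,\tilde c$ with values in $(0,\infty)$ such
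that $A_t=\{c\le t\}$ and $N(A_t)=\{\tilde c\le t\}$ for all $t\ge0$. They have
the following properties.
\begin{enumerate}[(i)]
\item $\Psi(t)=-\int(t-c)_+\,d\mu$ and $\beta(A_t)=\int_{A_t}c\,d\mu$. The
measure $\mu^*=c\mu$ is a probability measure.
\item $\tilde c(y)\le c(x)$ for $R$-almost every $(x,y)$.
\item Let $\eps>0$ and $W_\eps:=\{(x,y):c(x)\le e^\eps\tilde c(y)\}$. If
$R((A\times B)\cap W_\eps)=0$, then
\[
 \mu^*(A)+\nu(B)\le1+\eps.
\]
\end{enumerate}
In particular, $c\in\cB(\beta)$.
\end{proposition}

\begin{proof}
For $s<t$, submodularity gives
\begin{align*}
 \Psi(s)+\Psi(t)
 &\le(\beta-s\mu)(A_s\cap A_t)+(\beta-t\mu)(A_s\cup A_t)\\
 &\le\Psi(s)+\Psi(t)-(t-s)\mu(A_s\setminus A_t).
\end{align*}
Thus $A_s\subseteq A_t$. The function $\Psi$ is $1$-Lipschitz. If $A$ is the
intersection of the sets $A_s$ over rational $s>t$, then
\[
 \Psi(t)\le\beta(A)-t\mu(A)
 \le\lim_{s\downarrow t}\bigl(\beta(A_s)-s\mu(A_s)\bigr)=\Psi(t).
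\]
It follows that $A=A_t$ and that $\beta(A_s)\downarrow\beta(A_t)$. So both
$A_t$ and $N(A_t)$ are increasing and right-continuous in $t$, and both are
empty at $t=0$. Comparing $A_t$ with $X$ gives $t(1-\mu(A_t))\le1$. Hence
$A_t\uparrow X$ and $N(A_t)\uparrow Y$ as $t\to\infty$. We may therefore take
\[
 c(x):=\inf\{t\in\mathbb Q_{>0}:x\in A_t\},
 \qquad
 \tilde c(y):=\inf\{t\in\mathbb Q_{>0}:y\in N(A_t)\}.
\]

For $s<t$, minimality shows that $\Psi(t)-\Psi(s)$ lies between
$-(t-s)\mu(A_t)$ and $-(t-s)\mu(A_s)$. Consequently,
\[
 \Psi(t)=-\int_0^t\mu(A_s)\,ds=-\int(t-c)_+\,d\mu.
\]
Adding $t\mu(A_t)$ gives the formula for $\beta(A_t)$, and letting $t\to\infty$
gives $\int c\,d\mu=1$. This proves (i). Assertion (ii) holds because
$R(A_t\times N(A_t)^c)=0$ for every rational $t$.

To prove (iii), fix $j\in\mathbb Z$, and put $s=e^{j\eps}$ and
\[
 A^j:=A\cap\{s<c\le e^\eps s\},
 \qquad
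 B^j:=N(A^j)\setminus N(A_s).
\]
Then $B^j\subseteq\{s<\tilde c\le e^\eps s\}$, so the sets $B^j$ are disjoint
and $A^j\times B^j\subseteq W_\eps$. In particular,
$R(A^j\times(B\cap B^j))=0$, and \eqref{eq:N} shows that $B^j$ is disjoint from
$B$. The minimality of $A_s$ gives
\[
 \nu(B^j)=\beta(A_s\cup A^j)-\beta(A_s)\ge s\mu(A^j)\ge e^{-\eps}\mu^*(A^j).
\]
Summing over $j$, we obtain $1-\nu(B)\ge e^{-\eps}\mu^*(A)\ge\mu^*(A)-\eps$.

Finally, take $B=N(A)^c$ in (iii) and let $\eps\to0$. This gives
$\mu^*(A)\le\beta(A)$.
\end{proof}

There may be no coupling of $\mu^*$ and $\nu$ that is absolutely continuous
with respect to $R$. The next lemma provides a substitute. Its proof is a
separation argument of the kind used by Kellerer \cite{Kellerer1961} and
Strassen \cite{Strassen1965}.

\begin{lemma}\label{lem:partial}
For every $\eps>0$ there is a bounded function $g\ge0$, vanishing outside
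$W_\eps$, such that $\gamma=gR$ has total mass at least $1-6\eps$ and has
marginals $\theta\mu^*$ and $\tilde\theta\nu$ with
$0\le\theta,\tilde\theta\le1$.
\end{lemma}

\begin{proof}
As $g_0$ ranges over the bounded nonnegative functions vanishing outside
$W_\eps$, the pairs of marginal densities of $g_0R$ form a convex cone in
$L^1(\mu^*)\times L^1(\nu)$. Give this space the sum norm. By the Hahn--Banach
theorem, the distance from $(1,1)$ to the cone is the supremum of
$\int\xi\,d\mu^*-\int\zeta\,d\nu$ over all $\xi,\zeta$ with values in $[-1,1]$
such that $\xi(x)\le\zeta(y)$ holds $R$-almost everywhere on $W_\eps$. For such
a pair, Proposition~\ref{prop:levels}(iii) gives
\[
 \int\xi\,d\mu^*-\int\zeta\,d\nu
 =\int_{-1}^1\bigl(\mu^*(\xi>t)+\nu(\zeta\le t)-1\bigr)\,dt\le2\eps.
\]
We can thus choose $g_0$ whose marginal densities satisfy
$\norm{\theta_0-1}_1+\lVert\tilde\theta_0-1\rVert_1\le3\eps$. The mass of $g_0R$
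is then at least $1-3\eps$. Put
\[
 g(x,y):=\frac{g_0(x,y)}{\max\{1,\theta_0(x)\}\max\{1,\tilde\theta_0(y)\}}.
\]
The marginal densities of $gR$ are at most one, and the mass removed is at most
$\int(\theta_0-1)_+\,d\mu^*+\int(\tilde\theta_0-1)_+\,d\nu\le3\eps$.
\end{proof}

\section{Marginal diffusion and convergence}\label{sec:diffusion}

\subsection{The marginal heat equation}

\begin{proof}[\normalfont\bfseries Proof of Proposition~\ref{prop:heat}]
The measure $P_n$ has marginals $(\mu,\lambda_n\nu)$. The second marginal of
$\kappa_nP_n=Q_n$ is $\nu$, and the first marginal of
$\lambda_n^{-1}P_n=Q_{n+1}$ is $\kappa_{n+1}\mu$. These two statements say that
\[
 \E_{P_n}[\kappa_n\mid y]=\lambda_n^{-1},
 \qquad
 \E_{P_n}[\lambda_n^{-1}\mid x]=\kappa_{n+1}.
\]
Hence $\kappa_{n+1}=\cM_n\kappa_n$, which is \eqref{eq:heat}. For
$z,z'\in L^2(\mu)$,
\[
 \ip{z'}{\cL_nz}
 =\E_{P_n}\Bigl[\bigl(z'-\E_{P_n}[z'\mid y]\bigr)
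                \bigl(z-\E_{P_n}[z\mid y]\bigr)\Bigr].
\]
This proves the assertions about $\cL_n$. The last assertion follows by
applying Jensen's inequality to each of the two conditional expectations.
\end{proof}

\begin{remark}\label{rem:continuum}
On a finite set, the monotonicity of $\int(t-\kappa_n)_+\,d\mu$ for all $t$ is
the monotonicity of ordered partial sums used in \cite{BaiHua2026}, and earlier
for consensus systems in \cite{HendrickxTsitsiklis2013}. On a general space it
yields only convergence in distribution, and symmetric diffusions on a
continuum need not converge pointwise \cite{HendrickxOlshevsky2016}. This is why
we constructed the candidate limit first. We will reach it along a subsequence
and then use monotonicity to control the whole sequence.
\end{remark}

\begin{lemma}\label{lem:gap}
For $z\in\cB(\beta)$ and $t>0$,
\begin{equation}\label{eq:gap}
 \int(t-z)_+\,d\mu-\int(t-c)_+\,d\mu
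 \ge\int_{\{z\le t\}\triangle\{c\le t\}}|t-z|\,d\mu.
\end{equation}
If $z_n\in\cB(\beta)$ and $\int(t-z_n)_+\,d\mu\to\int(t-c)_+\,d\mu$ for every
$t>0$, then $z_n\to c$ in $L^1(\mu)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:levels}(i),
\[
 \int_{A_t}(t-z)\,d\mu\ge t\mu(A_t)-\beta(A_t)=\int(t-c)_+\,d\mu.
\]
The function $(t-z)_+-(t-z)\one_{A_t}$ equals $|t-z|$ on the symmetric
difference in \eqref{eq:gap} and vanishes elsewhere. This proves
\eqref{eq:gap}.

Fix $\eta,M>0$. If $c(x)\le M$ and $|z_n(x)-c(x)|>2\eta$, there is a positive
multiple $t\le M+\eta$ of $\eta$ such that
$x\in\{z_n\le t\}\triangle\{c\le t\}$ and $|t-z_n(x)|\ge\eta$. Applying
\eqref{eq:gap} to these finitely many values of $t$ shows that $z_n\to c$ in
measure. All these functions are probability densities, so Scheff\'e's lemma
gives convergence in $L^1(\mu)$.
\end{proof}

\subsection{Convergence of the marginals}

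\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:limit}]
Replacing $R$ by $Q_0$ changes neither $N$ nor the iterates, and it changes
$u_n$ and $v_n$ by fixed functions. We may therefore assume that $R=Q_0$ and
$u_0=v_0=0$. Put
\[
 q_j:=\kappa_j/c,
 \qquad
 \tilde q_j:=\tilde c\lambda_j.
\]
Since $P_j\ll R$, Proposition~\ref{prop:levels}(ii) gives
\begin{equation}\label{eq:means}
 \int q_j\,d\mu^*=1,
 \qquad
 \int\tilde q_j\,d\nu=\int\tilde c(y)\,dP_j\le\int c(x)\,dP_j=1.
\end{equation}
Let $\ell(q):=q-1-\log q\ge0$, and define
\[
 L_n:=\frac1n\sum_{j<n}\ell(q_j),
 \qquad
 \tilde L_n:=\frac1n\sum_{j<n}\ell(\tilde q_j).
\]
From $\log(dQ_n/dR)=-\sum_{j<n}\log(\kappa_j\lambda_j)$ we obtain the pointwise
identity
\begin{equation}\label{eq:identity}
 L_n(x)+\tilde L_n(y)
 =\frac1n\log\frac{dQ_n}{dR}+\log\frac{c(x)}{\tilde c(y)}
  +\frac1n\sum_{j<n}\bigl(q_j(x)+\tilde q_j(y)-2\bigr).
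\end{equation}

Fix $\eps>0$, and integrate \eqref{eq:identity} against the measure $\gamma=gR$
of Lemma~\ref{lem:partial}. Since $\log s\le s$, the first term on the right
contributes at most $\norm g_\infty/n$. The second contributes at most $\eps$,
because $\gamma$ is carried by $W_\eps$ and has mass at most one. By
\eqref{eq:means} and the bounds $\theta,\tilde\theta\le1$, the third contributes
at most $2-2(1-6\eps)=12\eps$. Thus
\[
 \int L_n\theta\,d\mu^*+\int\tilde L_n\tilde\theta\,d\nu
 \le\frac{\norm g_\infty}n+13\eps.
\]
The integrals of $1-\theta$ and $1-\tilde\theta$ are each at most $6\eps$, so
\[
 \limsup_{n\to\infty}
 \left(\int\min\{L_n,1\}\,d\mu^*+\int\min\{\tilde L_n,1\}\,d\nu\right)
 \le25\eps.
\]
As $\eps$ is arbitrary,
\begin{equation}\label{eq:cesaro}
 L_n\longrightarrow0,\qquad\tilde L_n\longrightarrow0
 \qquad\text{in measure}.
\end{equation}

By concavity of $\min\{\,\cdot\,,1\}$, the nonnegative numbers
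\[
 \int\min\{\ell(q_j),1\}\,d\mu^*+\int\min\{\ell(\tilde q_j),1\}\,d\nu
\]
have Ces\`aro means tending to zero. Along some subsequence, therefore,
$\kappa_j\to c$ and $\lambda_j\to1/\tilde c$ in measure. For every $t>0$, the
integral $\int(t-\kappa_j)_+\,d\mu$ tends to $\int(t-c)_+\,d\mu$ along this
subsequence. It is monotone by Proposition~\ref{prop:heat}, so the whole
sequence has that limit. Moreover $\kappa_n\in\cB(\beta)$, since
\[
 \int_A\kappa_n\,d\mu=Q_n(A\times N(A))\le\nu(N(A)).
\]
Lemma~\ref{lem:gap} now gives $\kappa_n\to c$ in $L^1(\mu)$.

After exchanging $X$ and $Y$, the sequence $P_0,Q_1,P_1,\ldots$ is again a
Sinkhorn iteration. By what we have just proved, $\lambda_n$ converges in
$L^1(\nu)$. The subsequence above identifies its limit as $1/\tilde c$.
Finally,
\[
 \frac{u_n}n+\log c=L_n+\frac1{nc}\sum_{j<n}(c-\kappa_j),
 \qquad
 \frac{v_n}n+\log\tilde c
 =-\tilde L_n+\frac{\tilde c}n\sum_{j<n}\Bigl(\lambda_j-\frac1{\tilde c}\Bigr).
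\]
Both right-hand sides tend to zero in measure, by \eqref{eq:cesaro} and the
$L^1$ convergence of the marginals.
\end{proof}

\subsection{The least point of the base polyhedron}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:base}]
The limits in Theorem~\ref{thm:limit} are the functions of
Proposition~\ref{prop:levels}. That proposition and
Lemma~\ref{lem:minimizers} give submodularity, the inclusion $c\in\cB(\beta)$,
and the description of the level sets.

Inequality \eqref{eq:convexorder} is an equality for affine $F$, and it holds
for $F=(t-\,\cdot\,)_+$ by \eqref{eq:gap}. It therefore holds for every maximum
of finitely many affine functions, and by monotone convergence for every
continuous convex $F$. If $z\in\cB(\beta)$ has the same minimality property,
then Lemma~\ref{lem:gap}, applied to the constant sequence $z$, gives $z=c$.
Lastly,
\[
 \norm{c-1}_{L^1(\mu)}=2\int(1-c)_+\,d\mu=-2\Psi(1),
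\]
which proves \eqref{eq:error}.
\end{proof}

\section{Limiting couplings and the Schr\"odinger system}\label{sec:couplings}

\subsection{Irreducible kernels}

In this subsection, $\alpha$ and $\tilde\alpha$ are probability measures on $X$
and $Y$, and $S\ll\alpha\otimes\tilde\alpha$ is a finite measure. We call $S$
\emph{irreducible} if
\begin{equation}\label{eq:irreducible}
 S(A\times B)=0,\quad\alpha(A)>0,\quad\tilde\alpha(B)>0
 \quad\Longrightarrow\quad
 \alpha(A)+\tilde\alpha(B)<1.
\end{equation}
Absolute continuity makes this condition uniform away from small sets.

\begin{lemma}\label{lem:expansion}
Let $S$ be irreducible. For every $\eta>0$ there is $\delta\in(0,\eta]$ such
that $S(A\times B)\ge\delta$ whenever
\[
 \alpha(A)\ge\eta,\qquad\tilde\alpha(B)\ge\eta,\qquad
 \alpha(A)+\tilde\alpha(B)\ge1-\delta.
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $A_n,B_n$ with $\delta\to0$. After passing
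to a subsequence, $\one_{A_n}$ and $\one_{B_n}$ converge weakly in $L^2$ to
functions $\xi,\zeta$ with values in $[0,1]$. Indicators of rectangles span a
dense subspace of $L^1(\alpha\otimes\tilde\alpha)$, and this space contains the
density of $S$. Hence
\[
 \int\xi(x)\zeta(y)\,dS=\lim_{n\to\infty}S(A_n\times B_n)=0.
\]
The sets $A=\{\xi>0\}$ and $B=\{\zeta>0\}$ therefore satisfy $S(A\times B)=0$.
Their measures are at least $\lim\alpha(A_n)$ and $\lim\tilde\alpha(B_n)$,
respectively. This contradicts \eqref{eq:irreducible}.
\end{proof}

For a real function $u$ on $(X,\alpha)$ and $0<p<1$, its quantile is
$U(p):=\inf\{t:\alpha(u\le t)\ge p\}$. It is finite and nondecreasing in $p$,
and
\[
 \alpha(u\le U(p))\ge p,\qquad\alpha(u\ge U(p))\ge1-p.
\]
Quantiles on $(Y,\tilde\alpha)$ are defined in the same way. A sequence $(u_n)$
is \emph{bounded in measure} if $\sup_n\alpha(|u_n|>M)\to0$ as $M\to\infty$.

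\begin{proposition}\label{prop:irreducible}
Let $S$ be irreducible, and let $\pi_n=e^{u_n-v_n}S$ be any scalings whose
marginals converge to $\alpha$ and $\tilde\alpha$ in total variation. Then there
are constants $s_n$ and real functions $u,v$ such that
\[
 u_n-s_n\longrightarrow u,\qquad v_n-s_n\longrightarrow v
 \qquad\text{in measure},
\]
and $\pi_n\to e^{u-v}S$ in total variation. Up to a common additive constant,
$(u,v)$ is the only pair for which $e^{u-v}S$ has marginals $\alpha$ and
$\tilde\alpha$.
\end{proposition}

\begin{proof}
We first bound the potentials. Fix $0<\eta<1/10$, and take $\delta$ from
Lemma~\ref{lem:expansion}. Let $U_n,V_n$ be the quantile functions of
$u_n,v_n$, and let $p\in[\eta,1-2\eta]$. The lemma applies to the rectangle
\[
 \{u_n\ge U_n(p+\delta)\}\times\{v_n\le V_n(p)\}.
\]
For large $n$ the mass of $\pi_n$ is at most $2$, so
$\delta e^{U_n(p+\delta)-V_n(p)}\le2$. On the other hand, the measures of the
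two sides of
\[
 \{u_n\le U_n(p+\delta/2)\}\times\{v_n\ge V_n(p)\}
\]
have sum at least $1+\delta/2$. By the convergence of the marginals, this
rectangle has $\pi_n$-measure at least $\delta/4$ for large $n$, uniformly in
$p$. Hence $\delta/4\le e^{U_n(p+\delta/2)-V_n(p)}S(X\times Y)$. Together these
estimates give, for large $n$,
\begin{equation}\label{eq:quantiles}
 U_n(p+\delta)-C\le V_n(p)\le U_n(p+\delta/2)+C
 \qquad(\eta\le p\le1-2\eta),
\end{equation}
with $C$ independent of $n$ and $p$.

By \eqref{eq:quantiles}, $U_n$ increases by at most $2C$ on every subinterval of
$[\eta+\delta/2,1-2\eta+\delta]$ of length $\delta/2$. Using
\eqref{eq:quantiles} once more, we find $C'$ such that $U_n(p)$ and $V_n(p)$ are
within $C'$ of $U_n(1/2)$ for all $p\in[2\eta,1-2\eta]$ and all large $n$. As
$\eta$ is arbitrary, $u_n-U_n(1/2)$ and $v_n-U_n(1/2)$ are bounded in measure.
Following \cite{NutzWiesel2023}, define $s_n$ by
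$\int\arctan(u_n-s_n)\,d\alpha=0$. Then $s_n-U_n(1/2)$ is bounded. Subtracting
$s_n$ from both potentials, we may assume that $(u_n)$ and $(v_n)$ are bounded
in measure and that
\begin{equation}\label{eq:normalization}
 \int\arctan u_n\,d\alpha=0.
\end{equation}

We next compare two terms of the sequence. Put $h=u_n-u_m$ and
$\tilde h=v_n-v_m$, and let $n,m\to\infty$. Since
$\pi_n=e^{h-\tilde h}\pi_m$,
\[
 \int\bigl(\arctan h-\arctan\tilde h\bigr)
     \bigl(e^{h-\tilde h}-1\bigr)e^{u_m-v_m}\,dS
 =\int\bigl(\arctan h(x)-\arctan\tilde h(y)\bigr)\,d(\pi_n-\pi_m).
\]
The right-hand side involves only the marginals, so it tends to zero. The
integrand on the left is nonnegative. Where $|u_n|,|u_m|,|v_n|,|v_m|\le M$ and
$|h-\tilde h|>\eps$, it is bounded below by a positive constant depending only
on $M$ and $\eps$. The set where one of these four bounds fails has uniformly
small $S$-measure when $M$ is large, because the marginals of $S$ are absolutely
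continuous. It follows that
\begin{equation}\label{eq:difference}
 h(x)-\tilde h(y)\longrightarrow0\qquad\text{in $S$-measure}.
\end{equation}

Let $H,\tilde H$ be the quantile functions of $h,\tilde h$, and take
$\eta,\delta$ as above. For $p\in[\eta,1-2\eta]$, each of the rectangles
\[
 \{h\ge H(p+\delta)\}\times\{\tilde h\le\tilde H(p)\},
 \qquad
 \{h\le H(p)\}\times\{\tilde h\ge\tilde H(p+\delta)\}
\]
has $S$-measure at least $\delta$. Given $\eps>0$, \eqref{eq:difference} shows
that $S(|h-\tilde h|>\eps)<\delta$ for large $n,m$. Then
\[
 H(p+\delta)\le\tilde H(p)+\eps,
 \qquad
 \tilde H(p+\delta)\le H(p)+\eps.
\]
In particular, $|H(p)-\tilde H(p)|\le\eps$, and $\max\{H,\tilde H\}$ increases
by at most $\eps$ between $p$ and $p+\delta$. All values of $H$ and $\tilde H$
on $[\eta,1-2\eta]$ therefore lie within $(2+1/\delta)\eps$ of
$t_{nm}:=H(1/2)$. Since $\eps$ and then $\eta$ are arbitrary, $h-t_{nm}$ and
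$\tilde h-t_{nm}$ tend to zero in measure. By \eqref{eq:normalization},
\[
 \int\bigl(\arctan(u_m+t_{nm})-\arctan u_m\bigr)\,d\alpha\longrightarrow0.
\]
As $(u_m)$ is bounded in measure, this forces $t_{nm}\to0$. Thus $(u_n)$ and
$(v_n)$ are Cauchy in measure, and they have real-valued limits $u$ and $v$.

The densities $e^{u_n-v_n}$ converge to $e^{u-v}$ in $S$-measure. They are
uniformly integrable, because
\[
 \pi_n(u_n-v_n>2M)\le\alpha(|u_n|>M)+\tilde\alpha(|v_n|>M)+o(1),
\]
where the last term tends to zero as $n\to\infty$, uniformly in $M$. Hence
$\pi_n\to e^{u-v}S$ in total variation, and the limit has marginals $\alpha$ and
$\tilde\alpha$. If $(u',v')$ is another pair with this property, apply the
convergence just proved to the sequence that alternates between $(u,v)$ and
$(u',v')$. It shows that $u'-u$ and $v'-v$ are the same constant.
\end{proof}

\subsection{Blocks and convergence of the iterates}

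We return to $R$ and assume that $R\ll\mu\otimes\nu$. Since $\mu^*\le\beta$, the
tight sets are the minimizers of $\beta-\mu^*$, and they include $\varnothing$
and $X$. Let $\Gamma$ be the union of the blocks.

\begin{lemma}\label{lem:blocks}
There is a countable family $\cC_0\subseteq\cC$ such that $R$-almost every
point outside $\Gamma$ belongs to $A^c\times N(A)$ for some $A\in\cC_0$. The
restriction of $R$ to each block $X_i\times Y_i$ is irreducible with respect to
the normalized restrictions of $\mu^*$ and $\nu$.
\end{lemma}

\begin{proof}
The map $A\mapsto\mu^*(A)$ identifies $\cC$ with a subset $J$ of $[0,1]$ that
contains $0$ and $1$. The limit of a monotone sequence in $\cC$ is tight by
Lemma~\ref{lem:minimizers}, and it is comparable with every member of $\cC$. By
maximality it belongs to $\cC$. Thus $J$ is closed.

Fix $m\ge1$. In each interval $[j/m,(j+1)/m]$ that meets $J$, select the first
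and the last point of $J$. We obtain a finite chain
$\varnothing=C_0\subsetneq\cdots\subsetneq C_r=X$ in which each step either
joins consecutive members of $\cC$ or has $\mu^*$-measure at most $1/m$. The
rectangles
\[
 (C_j\setminus C_{j-1})\times\bigl(N(C_l)\setminus N(C_{l-1})\bigr)
 \qquad(1\le j,l\le r)
\]
partition $X\times Y$. Those with $l>j$ are $R$-null, and those with $l<j$ are
contained in $C_l^c\times N(C_l)$. When $l=j$, the two sides have equal measure
by tightness. The diagonal rectangles that are not blocks therefore have total
$\mu^*\otimes\nu$-measure at most $1/m$. Let $\cC_0$ be the union of these
finite chains over all $m$. Since $R\ll\mu^*\otimes\nu$, the first assertion
follows.

Let $X_i\times Y_i$ arise from $A^-\subsetneq A^+$. Suppose that
$A\subseteq X_i$ and $B\subseteq Y_i$ have positive measure and that
$R(A\times B)=0$. Then $N(A^-\cup A)\subseteq N(A^+)\setminus B$. In particular,
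$A^-\cup A$ lies strictly between $A^-$ and $A^+$, so it is not tight. Hence
\[
 \mu^*(A^-)+\mu^*(A)<\beta(A^-\cup A)\le\mu^*(A^+)-\nu(B).
\]
This says that $\mu^*(A)+\nu(B)<\mu^*(X_i)$, which is \eqref{eq:irreducible}
after normalization.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:iterates}]
For every finite measure $\pi\ll R$ and every $A\subseteq X$,
\begin{equation}\label{eq:cut}
 \pi(A^c\times N(A))=\pi(X\times N(A))-\pi(A\times Y).
\end{equation}
If $A$ is tight, Theorem~\ref{thm:limit} therefore gives
\begin{equation}\label{eq:cutvanishes}
 Q_n(A^c\times N(A))\longrightarrow\beta(A)-\mu^*(A)=0.
\end{equation}
By Lemma~\ref{lem:blocks}, $dQ_n/dR\to0$ in $R$-measure outside $\Gamma$.

Let $X_i\times Y_i$ arise from $A^-\subsetneq A^+$. Up to $R$-null sets,
\[
 X_i\times Y_i^c\subseteq(A^-)^c\times N(A^-),
 \qquad
 X_i^c\times Y_i\subseteq(A^+)^c\times N(A^+).
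\]
By \eqref{eq:cutvanishes} and Theorem~\ref{thm:limit}, the marginals of
$Q_n|_{X_i\times Y_i}$ converge in total variation to $\mu^*|_{X_i}$ and
$\nu|_{Y_i}$. After division by $\nu(Y_i)$, Proposition~\ref{prop:irreducible}
applies. It shows that $Q_n|_{X_i\times Y_i}$ converges in total variation to
the unique scaling with these marginals. There are at most countably many
blocks, so $f_n:=dQ_n/dR$ converges in $R$-measure to a function $f$ of the
stated form. This description does not involve $Q_0$. Also
$dP_n/dR=f_n/\kappa_n\to f/c$ in $R$-measure.

By dominated convergence,
\[
 \norm{Q_n-Q_\infty}=2\int(f-f_n)_+\,dR+\int(f_n-f)\,dR
 \longrightarrow1-\sum_i\nu(Y_i).
\]
This is \eqref{eq:loss}. If $(Q_n)$ converges in total variation, its limit is a
coupling of $\mu^*$ and $\nu$ that is absolutely continuous with respect to $R$.
Conversely, let $\pi$ be such a coupling. By \eqref{eq:cut}, it vanishes on
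$A^c\times N(A)$ for every tight $A$. Lemma~\ref{lem:blocks} shows that $\pi$ is
carried by $\Gamma$. Hence $\sum_i\nu(Y_i)=1$, and $Q_n\to Q_\infty$ in total
variation. In this case $Q_\infty/c$ has first marginal $\mu$, and Scheff\'e's
lemma gives $P_n\to Q_\infty/c$ in total variation.
\end{proof}

\subsection{Existence of solutions}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:system}]
Let $(a,b)$ be a solution. Then $\pi=akb\,\mu\otimes\nu$ is a coupling of $\mu$
and $\nu$, which gives (i). If $k$ vanishes almost everywhere on $A\times B$,
then
\[
 1-\mu(A)-\nu(B)=\pi(A^c\times B^c).
\]
Since $a$ and $b$ are positive, this gives (ii).

Conversely, assume (i) and (ii). By (ii), $k$ is not almost everywhere zero, so
we may rescale $a_0$ to make $R:=a_0kb_0\,\mu\otimes\nu$ a probability measure.
Taking $B=Y$ or $A=X$ in (ii) shows that the marginals of $R$ are equivalent to
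$\mu$ and $\nu$. Taking $B=N(A)^c$ shows that $\mu(A)\le\beta(A)$ for all $A$.
By \eqref{eq:error}, $c=1$ and $\mu^*=\mu$.

If $A$ is tight, the equality case of (ii) gives $R(A^c\times N(A))=0$. By
Lemma~\ref{lem:blocks}, $R$ is carried by the blocks. Consequently the sets
$X_i$ partition $X$, and the sets $Y_i$ partition $Y$. Define $u$ on each $X_i$
and $v$ on each $Y_i$ to be potentials of the scaling given by
Theorem~\ref{thm:iterates}. Then $e^{u-v}R$ has marginals $\mu$ and $\nu$. In
other words, $a=a_0e^u$ and $b=b_0e^{-v}$ solve \eqref{eq:system}.

Any other solution also gives a coupling carried by the blocks, whose
restriction to $X_i\times Y_i$ is a scaling with marginals $\mu|_{X_i}$ and
$\nu|_{Y_i}$. By Proposition~\ref{prop:irreducible}, it equals $(s_ia,b/s_i)$ on
that block for some $s_i>0$. The product $akb$ is therefore unique.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Corollary~\ref{cor:positive}]
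If $k$ vanishes almost everywhere on $A\times B$, then one of $A,B$ is null.
Thus $\mu(A)+\nu(B)\le1$, and equality makes one of $A^c,B^c$ null. So
Theorem~\ref{thm:system} applies, and $c=1$. The only tight sets are
$\varnothing$ and $X$, and hence $X\times Y$ is the only block. Uniqueness
follows from Proposition~\ref{prop:irreducible}, and convergence from
Theorem~\ref{thm:iterates}.
\end{proof}

\subsection{Examples and a remaining problem}

\begin{example}\label{ex:triangle}
Let $X=Y=[0,1]$, let $\mu$ be Lebesgue measure, and let $\nu$ be equivalent to
$\mu$, with distribution function $G$. Let $R$ have a density that is positive
exactly on $\{y<x\}$. If $A$ has positive measure and essential supremum $s$,
then $\beta(A)=G(s)$. Hence $A_t=[0,s]$, where $s$ is the largest minimizer of
$G(s)-ts$. It follows that
\[
 c=\check G',
\]
where $\check G$ is the greatest convex minorant of $G$. The tight sets are the
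intervals $[0,s]$ with $G(s)=\check G(s)$. The blocks are the squares
$I\times I$, where $I$ is a component of $\{G>\check G\}$. The mass lost in
\eqref{eq:loss} is therefore $\nu(G=\check G)$.

For $G(s)=s^2$ we get $c(x)=2x$, so the limit takes a continuum of values. For
$G(s)=s$ the marginals converge to the prescribed ones. In both cases there are
no blocks, and the densities of the iterates tend to zero in measure.
\end{example}

\begin{example}\label{ex:oscillation}
In Example~\ref{ex:triangle}, take $G(s)=s$ and the density
$k_0(x,y)=6(x-y)_+$. Let $\bar Q_n$ be the iterates with $u_0=0$, and let
$\rho_n$ be the law of $x-y$ under $\bar Q_n$. Each $\rho_n$ is carried by
$(0,1]$, and its mean $\int_0^1x\kappa_n\,dx-1/2$ tends to zero. We can thus
choose inductively indices $n_1<n_2<\cdots$ and disjoint compact intervals
$I_j\subset(0,1/j)$ with $\rho_{n_j}(I_j)\ge3/4$. Let
$w:(0,1]\to[-1/2,1/2]$ be continuous and equal to $(-1)^j/2$ on $I_j$.

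Now let $X=Y=[0,1]\times\{-1,1\}$, with the uniform measures, and put
\[
 k\bigl((x,\sigma),(y,\tau)\bigr):=k_0(x,y)\bigl(1+\sigma\tau\,w(x-y)\bigr)
 \qquad(y<x),
\]
with $k=0$ elsewhere. This kernel is continuous. Averaging over either sign
returns $k_0$, so the Sinkhorn potentials for $k$ with $u_0=0$ are those for
$k_0$. Hence
\[
 (-1)^j\int\sigma\tau\,dQ_{n_j}=(-1)^j\int w\,d\rho_{n_j}
 \ge\frac38-\frac18=\frac14.
\]
Thus $(Q_n)$ does not converge weakly, although its marginals converge to $\mu$
and $\nu$ in total variation.
\end{example}

It is known that factorization can fail for reference measures without a
density; see \cite{FollmerGantert1997}. The following example shows this for
the criterion of Theorem~\ref{thm:system}.

\begin{example}\label{ex:singular}
Let $X=Y=\{-1,1\}^{\mathbb Z}$, let $\mu=\nu$ be the uniform product measure,
and let $T$ be the shift. For measurable $p:X\to(0,1)$, put
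\[
 R_p:=\int\bigl(p(x)\delta_{(x,x)}+(1-p(x))\delta_{(x,Tx)}\bigr)\,d\mu(x).
\]
This measure is a coupling of $\mu$ and $\nu$ exactly when $p=p\circ T$, which
by ergodicity means that $p$ is constant. Take $R=R_p$ with
$p/(1-p)=e^{x_0}$. Since $R$ is equivalent to the coupling $R_{1/2}$, its null
rectangles satisfy condition (ii) of Theorem~\ref{thm:system}. If some scaling
$e^{u-v}R$ were a coupling, then $x_0+v(Tx)-v(x)$ would be a constant $s$. The
sums
\[
 x_0+\cdots+x_{n-1}-ns=v(x)-v(T^nx)
\]
would then be bounded in measure, contrary to the central limit theorem.
\end{example}

Our arguments control the marginals in norm, and they leave the pointwise
question undecided.

\begin{problem}
In Theorem~\ref{thm:limit}, does $\kappa_n$ converge to $c$ almost everywhere?
\end{problem}

The answer is affirmative when $X$ is countable, since $L^1$ convergence then
implies pointwise convergence. In general one would need to control the maximal
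function of the products $\cM_{n-1}\cdots\cM_0\kappa_0$, whose factors depend on
the trajectory.

\begin{thebibliography}{99}

\bibitem{Aas2014}
E.~Aas, \emph{Limit points of the iterative scaling procedure},
Ann. Oper. Res. \textbf{215} (2014), 15--23.

\bibitem{BaiHua2026}
S.~Bai and B.~Hua, \emph{Curvature diffusion of inverse-weight Lin--Lu--Yau
Ricci flow on finite trees}, arXiv preprint, September 2026.

\bibitem{BaradatVentre}
A.~Baradat and E.~Ventre, \emph{Convergence of the Sinkhorn algorithm when the
Schr\"odinger problem has no solution}, arXiv:2207.02977.

\bibitem{Beurling1960}
A.~Beurling, \emph{An automorphism of product measures},
Ann. of Math. (2) \textbf{72} (1960), 189--200.

\bibitem{BLN1994}
J.~M. Borwein, A.~S. Lewis, and R.~D. Nussbaum, \emph{Entropy minimization,
$DAD$ problems, and doubly stochastic kernels},
J. Funct. Anal. \textbf{123} (1994), 264--307.

\bibitem{Brualdi1968}
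R.~A. Brualdi, \emph{Convex sets of non-negative matrices},
Canad. J. Math. \textbf{20} (1968), 144--157.

\bibitem{CsiszarTusnady1984}
I.~Csisz\'ar and G.~Tusn\'ady, \emph{Information geometry and alternating
minimization procedures}, Statist. Decisions, Suppl. \textbf{1} (1984),
205--237.

\bibitem{DM1958}
A.~L. Dulmage and N.~S. Mendelsohn, \emph{Coverings of bipartite graphs},
Canad. J. Math. \textbf{10} (1958), 517--534.

\bibitem{FollmerGantert1997}
H.~F\"ollmer and N.~Gantert, \emph{Entropy minimization and Schr\"odinger
processes in infinite dimensions}, Ann. Probab. \textbf{25} (1997), 901--926.

\bibitem{Fortet1940}
R.~Fortet, \emph{R\'esolution d'un syst\`eme d'\'equations de
M.~Schr\"odinger}, J. Math. Pures Appl. \textbf{19} (1940), 83--105.

\bibitem{Fujishige1980}
S.~Fujishige, \emph{Lexicographically optimal base of a polymatroid with respect
to a weight vector}, Math. Oper. Res. \textbf{5} (1980), 186--196.

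\bibitem{GNB2022}
P.~Ghosal, M.~Nutz, and E.~Bernton, \emph{Stability of entropic optimal
transport and Schr\"odinger bridges},
J. Funct. Anal. \textbf{283} (2022), 109622.

\bibitem{GietlReffel2013}
C.~Gietl and F.~P. Reffel, \emph{Accumulation points of the iterative
proportional fitting procedure}, Metrika \textbf{76} (2013), 783--798.

\bibitem{HHS2024}
K.~Hayashi, H.~Hirai, and K.~Sakabe, \emph{Finding Hall blockers by matrix
scaling}, Math. Oper. Res. \textbf{49} (2024).

\bibitem{HendrickxOlshevsky2016}
J.~M. Hendrickx and A.~Olshevsky, \emph{On symmetric continuum opinion
dynamics}, SIAM J. Control Optim. \textbf{54} (2016).

\bibitem{HendrickxTsitsiklis2013}
J.~M. Hendrickx and J.~N. Tsitsiklis, \emph{Convergence of type-symmetric and
cut-balanced consensus seeking systems},
IEEE Trans. Automat. Control \textbf{58} (2013), 214--218.

\bibitem{HobbyPyke1965}
C.~Hobby and R.~Pyke, \emph{Doubly stochastic operators obtained from positive
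operators}, Pacific J. Math. \textbf{15} (1965), 153--157.

\bibitem{Jamison1974}
B.~Jamison, \emph{Reciprocal processes},
Z. Wahrsch. Verw. Gebiete \textbf{30} (1974), 65--86.

\bibitem{Kellerer1961}
H.~G. Kellerer, \emph{Funktionen auf Produktr\"aumen mit vorgegebenen
Marginal-Funktionen}, Math. Ann. \textbf{144} (1961), 323--344.

\bibitem{Leonard2019}
C.~L\'eonard, \emph{Revisiting Fortet's proof of existence of a solution to the
Schr\"odinger system}, arXiv preprint, 2019.

\bibitem{MenonSchneider1969}
M.~V. Menon and H.~Schneider, \emph{The spectrum of a nonlinear operator
associated with a matrix}, Linear Algebra Appl. \textbf{2} (1969), 321--334.

\bibitem{NutzNotes}
M.~Nutz, \emph{Introduction to entropic optimal transport},
lecture notes, Columbia University, 2021.

\bibitem{NutzWiesel2023}
M.~Nutz and J.~Wiesel, \emph{Stability of Schr\"odinger potentials and
convergence of Sinkhorn's algorithm}, Ann. Probab. \textbf{51} (2023), 699--722.

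\bibitem{Pukelsheim2014}
F.~Pukelsheim, \emph{Biproportional scaling of matrices and the iterative
proportional fitting procedure}, Ann. Oper. Res. \textbf{215} (2014), 269--283.

\bibitem{Ruschendorf1995}
L.~R\"uschendorf, \emph{Convergence of the iterative proportional fitting
procedure}, Ann. Statist. \textbf{23} (1995), 1160--1174.

\bibitem{RuschendorfThomsen1993}
L.~R\"uschendorf and W.~Thomsen, \emph{Note on the Schr\"odinger equation and
$I$-projections}, Statist. Probab. Lett. \textbf{17} (1993), 369--375.

\bibitem{Schrodinger1931}
E.~Schr\"odinger, \emph{\"Uber die Umkehrung der Naturgesetze},
Sitzungsber. Preuss. Akad. Wiss., Phys.-Math. Kl. (1931), 144--153.

\bibitem{SinkhornKnopp1967}
R.~Sinkhorn and P.~Knopp, \emph{Concerning nonnegative matrices and doubly
stochastic matrices}, Pacific J. Math. \textbf{21} (1967), 343--348.

\bibitem{Strassen1965}
V.~Strassen, \emph{The existence of probability measures with given marginals},
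Ann. Math. Statist. \textbf{36} (1965), 423--439.

\end{thebibliography}

\end{document}
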